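# Critical coupling for the instability of evanescent waves in lattices with purely nonlinear coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evanescent waves are studied in a boundary-driven sine–Gordon lattice with power-law coupling of strength $C$ and exponent $p>1$. At strong coupling, the discrete $p$-Schrödinger (DpS) reduction predicts a critical driving amplitude independent of $C$ and $p$. Ahmad *et al.* found lower thresholds in simulations and conjectured that the evanescent branch of the full lattice becomes unstable before it folds. We prove this instability for every $p>1$ and for driving frequencies $\omega$ just below the onsite frequency, and we locate its onset. There is an explicit critical coupling $C_*\propto(1-\omega^2)^{1-p}$. At strong coupling below $C_*$, the branch is linearly stable up to the DpS amplitude, where it ends. Above $C_*$, it loses stability at an explicit smaller amplitude, which decays like $C^{-1/(p-1)}$. The cause is a parametric resonance of short lattice waves that the DpS averaging removes.

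*Keywords*: Supratransmission; purely nonlinear coupling; evanescent waves; parametric resonance; Hill equation.

## 1. Introduction

A nonlinear lattice driven at one end, at a frequency outside its linear spectrum, responds to weak forcing with an evanescent wave. At larger amplitudes energy can enter the bulk. This effect, supratransmission, was discovered by Geniet and Leon [1]. Its onset is commonly traced to a fold of the branch of evanescent waves [2,3]. In some flat-band lattices the branch instead becomes unstable before it folds [4].

Ahmad, Kim, Schiffer, Yang and Susanto [5] studied the effect in the lattice

$$
\ddot y_n+\sin y_n=C\,\Delta_p y_n\quad(n\ge1),\qquad y_0=F\cos\omega t. \tag{1.1}
$$

Here $\Delta_py_n=\varphi(\nabla y_n)-\varphi(\nabla y_{n-1})$, with $\nabla y_n=y_{n+1}-y_n$ and $\varphi(s)=|s|^{p-1}s$. For $p>1$ the coupling has no linear part.

For $\omega$ near $1$, they reduced (1.1) to a DpS equation. This envelope model was introduced by James [6] and justified over long finite times, for undriven chains, in [7]. Its formal strong-coupling limit gives the critical amplitude [5, Eq. (6.11)], which in the original variables is

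$$
F_{\rm DpS}=\sqrt{32(1-\omega)}\sim4\sqrt{1-\omega^2}. \tag{1.2}
$$

The simulations in [5] give lower, $p$-dependent thresholds at strong coupling. The authors conjectured that the lower evanescent branch of (1.1) becomes unstable, although its DpS counterpart does not. They left the continuation and stability analysis of the full lattice open.

Related work concerns undriven breathers with $p=3$. Rosenau and Schochet [8] reported an amplitude threshold for their stability near the continuum limit. Gorbach and Flach [9] computed Floquet spectra and reported that the non-staggered breathers are stable. Both use a separation of space and time that is not available for (1.1).

In this work, we carry out the continuation and stability analysis for (1.1) itself, at strong coupling and for $\omega$ near $1$. We prove that (1.2) is correct up to a critical coupling and fails beyond it, and we derive the formula that replaces it. The results concern the existence and stability of the evanescent wave. We do not estimate the energy flux after stability is lost.

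Section 2 states the results. Section 3 introduces the scaling and the Hill equation that governs short waves. Section 4 constructs the evanescent branch, and Section 5 determines its stability. Section 6 derives the critical amplitude and compares it with [5]. Section 7 concludes.

## 2. Main results

Fix $p>1$, let $\langle\cdot\rangle$ denote the mean over $0\le t\le2\pi$, and set

$$
\varepsilon=\sqrt{1-\omega^2},\qquad \beta=\frac{F^2}{16\varepsilon^2},\qquad w(t)=|\cos t|^{p-1},\qquad m=2\langle|\cos t|^{p+1}\rangle .
$$

The prediction (1.2) corresponds to $\beta=1$. Up to a bounded factor, the DpS coupling constant of [5] is $C\varepsilon^{p-3}$. *Strong coupling* means that this number is large.

An *evanescent wave* is a solution of (1.1) with $(y_n)_{n\ge1}\in C^2(\mathbb R;\ell^2)$ and the symmetries of the drive:

$$
y(-t)=y(t),\qquad y(t+\pi/\omega)=-y(t).
$$

It is *linearly stable* if every $\ell^2$ solution of the linearized equation is bounded in time. A *branch* is a continuous family of evanescent waves, parametrized by $F\in[0,F_1]$, that starts from $y=0$. The *critical amplitude* $F_{\rm cr}$ is the supremum of those $F_1$ for which there is a branch of linearly stable waves.

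The answer involves the Hill equation

$$
\ddot v+\bigl(1+\mu\,w(t)\bigr)v=0. \tag{2.1}
$$

Let $\mu_j^c$ $(j\ge0)$ and $\mu_j^s$ $(j\ge1)$ be the values of $\mu$ at which it has a $2\pi$-periodic solution with the symmetries and number of zeros of $\cos jt$ and $\sin jt$, respectively. By Sturm's theory both sequences are strictly increasing, and $\mu_1^c=\mu_1^s=0$. The relevant value is

$$
\mu_*:=\mu_2^s=\min_{v\in H_0^1(0,\pi/2)}\frac{\int_0^{\pi/2}(\dot v^2-v^2)\,dt}{\int_0^{\pi/2}wv^2\,dt}. \tag{2.2}
$$

Define the critical coupling

$$
C_*=\Bigl(\frac{\mu_*}{4p}\Bigr)^{\frac{p+1}2}\Bigl(\frac{pm}{2(p+1)}\Bigr)^{\frac{p-1}2}(1-\omega^2)^{1-p}. \tag{2.3}
$$

**Theorem 1.** *Fix $p>1$ and $0<\vartheta<1$. As $\varepsilon\to0$ and $C\varepsilon^{p-3}\to\infty$, at any relative rate,*

$$
F_{\rm cr}=(1+o(1))\times
\begin{cases}
4\varepsilon, & C\le(1-\vartheta)C_*,\\[6pt]
\varepsilon\Bigl[\,8-8\sqrt{1-(C_*/C)^{2/(p-1)}}\,\Bigr]^{1/2}, & C\ge(1+\vartheta)C_*.
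\end{cases} \tag{2.4}
$$

Both cases occur at strong coupling, since $C_*\varepsilon^{p-3}\propto\varepsilon^{-(p+1)}$.

Theorem 1 follows from a description of the branch in terms of the nondecreasing function

$$
M(F)=\mu_*\Bigl(\frac C{C_*}\Bigr)^{\frac2{p+1}}\bigl[4\bar\beta(1-\bar\beta)\bigr]^{\frac{p-1}{p+1}},\qquad\bar\beta=\min\{\beta,\tfrac12\}. \tag{2.5}
$$

To leading order, $M$ is four times the largest bond stiffness in the wave. Lemma 4 below shows that $\mu_*<\mu_2^c<\mu_3^c$, so the unstable range in the next theorem is not empty.

**Theorem 2.** *Fix $p>1$ and a sufficiently small $\eta>0$. There are $\varepsilon_0,\Gamma_0,\lambda_0>0$ such that the following holds whenever $0<\varepsilon\le\varepsilon_0$ and $C\varepsilon^{p-3}\ge\Gamma_0$. Let*

$$
\mathcal I=\{F\ge0:\ \beta\le1-\eta,\ \ M(F)\le\mu_3^c-\eta\}.
$$

(i) *There is exactly one branch on $\mathcal I$.*

(ii) *If $F\in\mathcal I$ and $M(F)\le\mu_*-\eta$, the wave is linearly stable.*

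(iii) *If $F\in\mathcal I$ and $M(F)\ge\mu_*+\eta$, the linearized equation has a solution $e^{\lambda\omega t}v(\omega t)$, where $\lambda\ge\lambda_0$ and $v\ne0$ is $\pi$-periodic with values in $\ell^2$. The wave is also nonlinearly (Lyapunov) unstable in $\ell^2\times\ell^2$.*

(iv) *If $\sup_FM(F)\le\mu_3^c-\eta$, no branch reaches $\beta=1+\eta$.*

## 3. Strong-coupling scaling and the Hill equation

Below, $c$ denotes positive constants that may change from line to line. They depend only on $p$ and $\eta$ unless stated otherwise. We write

$$
\|v\|^2=\sum_{n\ge1}\langle v_n^2\rangle,\qquad\|v\|_1^2=\|v\|^2+\|\dot v\|^2 .
$$

Perturbations always satisfy $v_0=0$.

### 3.1. The rescaled lattice

Put $y_n(t)=Fz_n(\omega t)$ and $K=CF^{p-1}$. In the rescaled time, (1.1) becomes

$$
R_n(z):=\omega^2(\ddot z_n+z_n)+\varepsilon^2f(z_n)-K\Delta_pz_n=0,\qquad z_0=\cos t, \tag{3.1}
$$

where $f(z)=z-(Fz-\sin Fz)/(F\varepsilon^2)$. For bounded $z$ and $\beta$,

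$$
f(z)=z-\tfrac83\beta z^3+O(\varepsilon^2),\qquad f'(z)=1-8\beta z^2+O(\varepsilon^2).
$$

For all $z$ we have $zf(z)\ge(1-\frac83\beta z^2)z^2$ and $f'(z)\ge1-8\beta z^2$.

Define an effective lattice spacing $h$ and a difference quotient $D$ by

$$
mKh^{p+1}=\varepsilon^2,\qquad D=h^{-1}\nabla. \tag{3.2}
$$

Thus $h$ decreases from $\infty$ as $F$ increases. Multiplying (3.1) by $\cos t$ and averaging gives the exact relation

$$
\frac{J_n-J_{n-1}}h=2\langle f(z_n)\cos t\rangle,\qquad J_n:=\frac2m\langle\varphi(Dz_n)\cos t\rangle. \tag{3.3}
$$

The linearization of (3.1) is $\omega^2\ddot v+P(t)v=0$, where

$$
(Pv)_n=\cos(Fz_n)v_n-k_n\nabla v_n+k_{n-1}\nabla v_{n-1},\qquad k_n=pK|\nabla z_n|^{p-1}=\frac{p\varepsilon^2}{mh^2}|Dz_n|^{p-1}. \tag{3.4}
$$

The operator $P(t)$ is self-adjoint, even in $t$ and $\pi$-periodic. The entries of $P-I$ tend to zero as $n\to\infty$, uniformly in $t$. The associated quadratic form is

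$$
Q(v)=\langle Pv\cdot v\rangle-\omega^2\|\dot v\|^2=\sum_{n\ge0}\bigl\langle\omega^2(v_n^2-\dot v_n^2)+\varepsilon^2f'(z_n)v_n^2+k_n(\nabla v_n)^2\bigr\rangle. \tag{3.5}
$$

### 3.2. Continuum profiles

For $z_n=a(nh)\cos t$, the formal limit of (3.3) is the continuum equation of [5], shown here with its zero-energy first integral:

$$
\varphi(a')'=a-2\beta a^3,\qquad|a'|^{p+1}=\frac{p+1}{2p}(a^2-\beta a^4). \tag{3.6}
$$

For $0\le\beta\le1$, let $A_\beta$ be the solution that decreases from $A_\beta(0)=1$ to zero and then remains zero. It reaches zero at

$$
x_\beta=\int_0^1\Bigl[\frac{p+1}{2p}(a^2-\beta a^4)\Bigr]^{-1/(p+1)}da .
$$

This integral is finite because $p>1$, and it increases with $\beta$. Let $X$ be its value at $\beta=1$.

For $0<\beta\le1$, the full hump

$$
U_\beta(x)=\beta^{-1/2}A_1\bigl(\beta^{\frac{p-1}{2(p+1)}}|x|\bigr)
$$

solves (3.6) and has half-width at least $X$. Choose $\xi\ge0$ with $U_\beta(\xi)=1$. Then $A_\beta(x)=U_\beta(x+\xi)$, and $\hat A_\beta(x)=U_\beta(x-\xi)$ is the upper-branch profile. Both profiles depend continuously on $\beta$ in the $C^1[0,\infty)$ norm. For $\beta>1$ we set $A_\beta=\hat A_\beta=A_1$.

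Substituting (2.3) and (3.2) into (2.5) gives

$$
M=\frac{4p\varepsilon^2}{mh^2}\Bigl[\frac{p+1}{2p}\max_{0\le a\le1}(a^2-\beta a^4)\Bigr]^{\frac{p-1}{p+1}}. \tag{3.7}
$$

For $\beta\le1$, $M$ is therefore the maximum of

$$
\mu(x):=\frac{4p\varepsilon^2}{mh^2}|A_\beta'(x)|^{p-1}.
$$

Equation (3.7) also shows that

$$
\varepsilon\le ch\qquad\text{whenever }\beta\le2\text{ and }M\le\mu_3^c. \tag{3.8}
$$

### 3.3. The second instability gap

Periodic functions split into four symmetry classes: even or odd, and $\pi$-periodic or $\pi$-antiperiodic. Let $\mu'$ be a positive eigenvalue of (2.1) in one of these classes. We write $\mathcal E(\mu')$ for the $H^1$ functions of that class that are orthogonal, with weight $w$, to its eigenfunctions with smaller eigenvalue. For example, $\mathcal E(\mu_3^c)$ consists of the even, $\pi$-antiperiodic functions with $\langle wv\cos t\rangle=0$.

**Lemma 3.** *Let $0<\gamma\le\mu'$. There are $c,\delta'>0$, depending only on $p$, $\mu'$ and $\gamma$, such that*

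$$
\langle\dot v^2-(1+sw)v^2\rangle\ge c\langle\dot v^2+v^2\rangle\qquad\bigl(v\in\mathcal E(\mu'),\ 0\le s\le\mu'-\gamma\bigr). \tag{3.9}
$$

*If $\varepsilon\le\delta'$ and $4k_n(t)\le(\mu'-\gamma)w(t)+\delta'$ for all $n,t$, then $Q(v)\le-c\|v\|_1^2$ for all $v$ with components in $\mathcal E(\mu')$.*

*Proof.* Since $w>0$ almost everywhere, compactness of $H^1\subset L^2$ gives $\langle v^2\rangle\le\frac12\langle\dot v^2\rangle+c\langle wv^2\rangle$. Hence the min–max principle applies, and

$$
\langle\dot v^2-v^2\rangle\ge\mu'\langle wv^2\rangle\quad\text{on }\mathcal E(\mu').
$$

By these two inequalities, $\langle\dot v^2-v^2\rangle$ controls the squared $H^1$ norm on $\mathcal E(\mu')$. The left side of (3.9) is at least $(\gamma/\mu')\langle\dot v^2-v^2\rangle$, which proves (3.9). The second assertion follows from $\cos(Fz_n)\le1$ and $\sum(\nabla v_n)^2\le4\sum v_n^2$. ∎

For $p=1$, all gaps of (2.1) are closed. The instability rests on the following fact.

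**Lemma 4.** *For every $p>1$, we have $3<\mu_2^s<\mu_2^c$.*

*Proof.* The first inequality follows from (2.2), since $w<1$ on $(0,\pi/2)$.

Let $v$ solve (2.1) with $\mu=\mu_2^c>0$, $v(0)=1$ and $\dot v(0)=\dot v(\pi/2)=0$. It has exactly one zero $t_0$ in $(0,\pi/2)$. For $\kappa>0$ put

$$
b=\cos^2t+\kappa\sin^2t,\qquad\tan\tau=\sqrt\kappa\tan t,\qquad v(t)=b^{1/2}V(\tau).
$$

Differentiation gives $V''+V=\kappa^{-1}b^{3/2}(\ddot v+v)$. Hence

$$
V''+(1+\mu W)V=0,\qquad V'(0)=V'(\pi/2)=0,\qquad W=\kappa^{-1}b^2w .
$$

In terms of $\sigma=\cos^2t$, the weight $W=\kappa^{-1}\sigma^{(p-1)/2}[\kappa-(\kappa-1)\sigma]^2$ is strictly log-concave. If $\kappa\le(p+3)/4$, then $W$ is strictly decreasing in $\tau$. If $\kappa>(p+3)/4$, it first increases and then decreases, with its maximum at

$$
\sigma_\kappa=\frac{(p-1)\kappa}{(p+3)(\kappa-1)}.
$$

As $\kappa$ varies, $\sigma_\kappa$ covers the interval $\bigl(\frac{p-1}{p+3},1\bigr)$.

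First take $\kappa=\cot^2t_0$, which places the zero of $V$ at $\pi/4$. Green's identity for $V(\tau)$ and $V(\frac\pi2-\tau)$ gives

$$
\int_0^{\pi/4}\bigl[W(\tau)-W(\tfrac\pi2-\tau)\bigr]V(\tau)V(\tfrac\pi2-\tau)\,d\tau=0.
$$

The product of the last two factors is negative, so $W$ cannot be strictly decreasing. Therefore $\cot^2t_0>(p+3)/4$, and

$$
\cos^2t_0>\frac{p+3}{p+7}>\frac{p-1}{p+3}.
$$

We can thus make a second choice of $\kappa$, with $\sigma_\kappa=\cos^2t_0$. Now $W'$ and $V$ have the same sign. Also $V'<0$ on $(0,\pi/2)$, because $V'$ vanishes at both ends and $V''$ has the sign of $-V$. The function $Y=V'$ lies in $H_0^1(0,\pi/2)$, and integration by parts gives

$$
\int_0^{\pi/2}\bigl[Y'^2-(1+\mu W)Y^2\bigr]d\tau=\mu\int_0^{\pi/2}W'VV'\,d\tau<0.
$$

So the first Dirichlet eigenvalue is less than $\mu_2^c$. The change of variables preserves that eigenvalue, which is $\mu_2^s$. ∎

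Differentiating an eigenfunction to compare Dirichlet and Neumann eigenvalues is a classical device [10]. The free parameter $\kappa$ is what gives the last integral a sign here.

## 4. Evanescent waves and their continuation

We decompose an evanescent wave as

$$
z_n=u_n\cos t+r_n,\qquad u_n=\frac2m\langle wz_n\cos t\rangle,\qquad r_n\in\mathcal E(\mu_3^c),
$$

so that $u_0=1$ and $r_0=0$.

Define $\rho$ by $4p\rho^{p-1}=\mu_3^c-\eta/2$. Call the wave *admissible* if, for all $n\ge0$ and all $t$,

$$
|z_n|\le2,\qquad\beta z_n^2\le\tfrac1{16}\ \text{ if }nh\ge X,\qquad K^{\frac1{p-1}}|\nabla z_n|\le\rho|\cos t|+\delta. \tag{4.1}
$$

The last bound implies $K^{1/(p-1)}|\nabla u_n|\le\rho+c\delta$. It therefore holds, with $c\delta$ in place of $\delta$, on the whole segment from $u\cos t$ to $z$. We fix $\delta=\delta(p,\eta)>0$ so small that, for small $\varepsilon$, Lemma 3 applies along this segment with $\mu'=\mu_3^c$ and $\gamma=\eta/2$.

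Distance to a profile $a$ is measured by

$$
d(z,a)=\sup_{n\ge0,\,t}\bigl(|z_n-a(nh)\cos t|+|Dz_n-a'(nh)\cos t|\bigr).
$$

### 4.1. Convergence to the continuum profile

**Proposition 5.** *For each $\theta>0$ there is $h_0>0$ with the following property. If $z$ is admissible, $h\le h_0$, $\beta\le2$ and $M\le\mu_3^c-\eta$, then $\beta<1+\theta$. Moreover, either $d(z,A_\beta)<\theta$, or $\beta\ge\frac15$ and $d(z,\hat A_\beta)<\theta$.*

*Proof.* Take a sequence of such waves with $h\to0$ and $\beta\to\beta_\infty$. It suffices to show that $\beta_\infty\le1$ and that a subsequence converges, in the sense of $d$, either to $A_{\beta_\infty}$ or to $\hat A_{\beta_\infty}$ with $\beta_\infty\ge\frac14$. By (3.8), $\varepsilon\le ch$.

*Step 1: higher harmonics.* Put $N^2=h\sum_{n\ge1}u_n^2$. We have

$$
R_n(u\cos t)=\varepsilon^2f(u_n\cos t)-K(\Delta_pu_n)\,w\cos t .
$$

The second term is orthogonal to $r_n$. Hence $|\langle R(u\cos t)\cdot r\rangle|\le c\varepsilon^2\|u\|\|r\|$.

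Integrating the bound of Lemma 3 along the segment from $u\cos t$ to $z$ gives

$$
\bigl\langle[R(z)-R(u\cos t)]\cdot r\bigr\rangle\le-c\|r\|_1^2 .
$$

Since $R(z)=0$, we obtain

$$
h\|r\|_1^2\le c\varepsilon^4N^2. \tag{4.2}
$$

By (4.1), $K|\nabla r_n|^{p-1}\le c$, that is, $|Dr_n|^{p-1}\le ch^2/\varepsilon^2$. Together with (4.2), this gives

$$
h\sum_{n\ge0}\langle|Dr_n|^{p+1}\rangle\le c\varepsilon^{-2}h\|r\|^2\le c\varepsilon^2N^2. \tag{4.3}
$$

*Step 2: energy bound.* For $l\ge0$ let

$$
E_l=h\sum_{n>l}\langle z_n^2\rangle+h\sum_{n\ge l}\langle|Dz_n|^{p+1}\rangle .
$$

Multiply (3.3) by $hu_n$ and sum by parts over $n>l$:

$$
2h\sum_{n>l}\langle f(z_n)(z_n-r_n)\rangle+\frac{2h}m\sum_{n\ge l}\langle\varphi(Dz_n)(Dz_n-Dr_n)\rangle=-J_lu_l .
$$

By (4.1), $|f(z_n)|\le c|z_n|\le c$ everywhere, and $z_nf(z_n)\ge\frac56z_n^2$ for $nh\ge X$. Young's inequality and (4.2)–(4.3) then give

$$
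E_l\le c|J_lu_l|+c\varepsilon^2N^2+c\,\mathbf 1_{\{lh<X\}}. \tag{4.4}
$$

By (3.3), $|J_n-J_{n-1}|\le ch$. Averaging over $\lceil1/h\rceil$ consecutive bonds and applying Hölder's inequality yields

$$
\sup_n|J_n|\le c+cE_0^{p/(p+1)} .
$$

Also $N^2\le cE_0$. For small $\varepsilon$, inequality (4.4) with $l=0$ therefore bounds $E_0$, and hence $N$ and $\sup|J_n|$.

Now (4.2) gives $\sup|r_n|\le ch^{3/2}$ and $\sup|Dr_n|\le ch^{1/2}$. The function

$$
s\mapsto\frac2m\langle\varphi(s\cos t+Dr_n)\cos t\rangle
$$

is increasing. It converges to $\varphi(s)$ locally uniformly in $s$ and uniformly in $n$. Consequently $Du_n$ is bounded, and $J_n=\varphi(Du_n)+o(1)$ uniformly in $n$.

*Step 3: the limit.* The piecewise linear interpolants of $u_n$ and $J_n$ in $x=nh$ are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge locally uniformly to functions $a$ and $\varphi(a')$.

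By (3.3), $a$ solves the differential equation in (3.6) with $\beta=\beta_\infty$ and $a(0)=1$. Its first integral is constant. It is also integrable, by the bound on $E_0$, so it vanishes. Evaluating it at $x=0$ gives $\beta_\infty\le1$.

Where $a\ne0$ and $\beta_\infty a^2<1$, the derivative $a'$ does not vanish, and $a$ is determined by quadrature. Where $\beta_\infty a^2=1$, we have $\varphi(a')'=-a\ne0$, so $a$ has a strict extremum.

If $\beta_\infty>0$, it follows that $a$ consists of $A_{\beta_\infty}$ or $\hat A_{\beta_\infty}$, possibly followed by translates of $\pm U_{\beta_\infty}$. Any such further hump would attain $\beta_\infty a^2=1$ at some $x>X$, contrary to (4.1). The bound $|a|\le2$ permits $\hat A_{\beta_\infty}$ only if $\beta_\infty\ge\frac14$. If $\beta_\infty=0$, boundedness forces $a=A_0$.

*Step 4: the tail.* Let $lh$ tend to a point beyond $X$ and beyond the support of $a$. Then $u_l\to0$, so $E_l\to0$ by (4.4). The uniform Lipschitz bounds imply $\sup_{n\ge l}(|u_n|+|J_n|)\to0$. Hence $d(z,a)\to0$. ∎

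### 4.2. Positivity on the first harmonic

**Lemma 6.** *Let $\beta\le1-\eta$ and $M\le\mu_3^c$. If $h$ and $d(z,A_\beta)$ are sufficiently small, then for every time-independent $v\in\ell^2$,*

$$
Q(v\cos t)\ge c\varepsilon^2\|v\|^2,\qquad Q(v\sin t)\ge c\varepsilon^2\|v\|^2. \tag{4.5}
$$

*Proof.* By compactness of $[0,1-\eta]$, it suffices to work near one value of $\beta$. Write $A=A_\beta$. By (3.5), each form equals

$$
\frac{\varepsilon^2}2\sum_{n\ge0}\bigl[g_n(Dv_n)^2+q_nv_n^2\bigr],\qquad g_n\ge0 .
$$

Since $\langle w\cos^2t\rangle=p\langle w\sin^2t\rangle=m/2$, the coefficients are uniformly close to $g(nh)$ and $q(nh)$, where

$$
\begin{array}{llll}
\text{for }v\cos t: & g=p|A'|^{p-1}, & q=1-6\beta A^2, & \psi=-A';\\
\text{for }v\sin t: & g=|A'|^{p-1}, & q=1-2\beta A^2, & \psi=A.
\end{array}
$$

In both cases, $g$ and the auxiliary function $\psi$ are positive on $[0,x_\beta)$. By (3.6), $(g\psi')'=q\psi$ there, and $g\psi'\to0$ as $x\to x_\beta$.

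A second positive solution is

$$
\zeta=\psi\Bigl(1+\int_0^x\frac{dx'}{g\psi^2}\Bigr),\qquad g(\zeta'\psi-\zeta\psi')=1 .
$$

There are points arbitrarily close to $x_\beta$ at which $\zeta'>0$. Otherwise $\zeta$ would be nonincreasing, hence bounded, near $x_\beta$, and $1\le\zeta|g\psi'|\to0$. Fix such a point $\bar x$ with $q\ge\frac12$ on $[\bar x,\infty)$.

For $b$ near $\bar x$ and $\tilde v\in H^1(0,b)$ with $\tilde v(0)=0$, Jacobi's identity gives

$$
\int_0^b(g\tilde v'^2+q\tilde v^2)=\int_0^bg\zeta^2\bigl[(\tilde v/\zeta)'\bigr]^2+\frac{g\zeta'}{\zeta}(b)\,\tilde v(b)^2\ge c\|\tilde v\|_{H^1(0,b)}^2 .
$$

Take $b=h\lceil\bar x/h\rceil$, and let $\tilde v$ be the piecewise linear interpolant of $v$. The left side differs from $h$ times the lattice sum over the bonds and sites in $[0,b]$ by $o(1)\|\tilde v\|^2_{H^1(0,b)}$. Beyond $b$ we have $g_n\ge0$ and $q_n\ge\frac14$. Adding the two parts proves (4.5). ∎

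### 4.3. Continuation in the driving amplitude

We now prove parts (i) and (iv) of Theorem 2.

*Nondegeneracy.* Suppose that an admissible wave satisfies (4.5). Split an even, $\pi$-antiperiodic perturbation as $v=v_++v_-$, with $v_+$ proportional to $\cos t$ and the components of $v_-$ in $\mathcal E(\mu_3^c)$. As in the saddle-point reduction [11], the bilinear form of $Q$ satisfies

$$
Q(v,v_+-v_-)=Q(v_+)-Q(v_-)\ge c\varepsilon^2\|v\|_1^2. \tag{4.6}
$$

The linearization is thus an isomorphism from $H^1$ to $H^{-1}$ in this symmetry class, with inverse bounded by $c\varepsilon^{-2}$. The implicit function theorem continues the wave uniquely in $F$. This also applies at $F=0$, $y=0$.

For fixed $\varepsilon$ and $C$, differentiating (3.1) gives $\|\partial_Fz\|_1\le\text{const}\,(1+\|z\|_1)$ on compact subintervals of $F>0$. The branch therefore has a limit at any finite endpoint. It continues as long as admissibility and (4.5) persist.

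*Choice of constants.* We choose $\theta<\eta$ so small that the following hold.

(a) A wave within distance $\theta$ of $A_\beta$ with $\beta<1+\theta$, or of $\hat A_\beta$ with $1-\eta\le\beta<1+\theta$, satisfies (4.1) with a positive margin whenever $M\le\mu_3^c-\eta$.

(b) For $\beta\le1-\eta$, we have $\theta<|A_\beta'(0)|$.

For the first two bounds in (4.1), statement (a) holds because $\eta$ is small and $\hat A_\beta\to A_1$ as $\beta\to1$. For the third, it follows from (3.7), since $\max|\hat A_\beta'|=\max|A_\beta'|$ when $\beta\ge\frac12$.

Next choose $h_0$ from Proposition 5. We take $\theta$ and $h_0$ small enough for Lemma 6 and for Section 5 as well. These requirements involve only $p$ and $\eta$. The constants $\Gamma_0$ and $\varepsilon_0$ are chosen last.

*Small driving: $h\ge h_0$.* In this part, constants may also depend on $h_0$. By (3.2),

$$
K\le c\varepsilon^2,\qquad\beta\le c\,(C\varepsilon^{p-3})^{-2/(p-1)} .
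$$

Choose $\Gamma_0$ so that $\beta\le\frac1{100}$. By (3.7), $M=O(\varepsilon^2)$.

As long as $\sup|z_n|\le2$, the wave is admissible for small $\varepsilon$. It also satisfies (4.5), because $f'\ge1-32\beta$. We show that this bound on $z$ improves itself.

Equation (3.1) gives $\ddot r_n+r_n=O(\varepsilon^2)$. By (3.9) with $s=0$, $r_n=O(\varepsilon^2)$ uniformly. Suppose that $\max|u_n|>1$. The maximum is attained at some $n\ge1$, say with $u_n>1$.

Monotonicity of $\varphi$ then gives $J_n\le c\varepsilon^{2p}$ and $J_{n-1}\ge-c\varepsilon^{2p}$. So the left side of (3.3) is at most $c\varepsilon^{2p}$. Its right side is $u_n-2\beta u_n^3+O(\varepsilon^2)\ge\frac12$, a contradiction.

Hence $\sup|z_n|\le1+O(\varepsilon^2)$, and the branch reaches $h=h_0$. At that point $\beta<\frac15$, so Proposition 5 gives $d(z,A_\beta)<\theta$.

*Larger driving: $h\le h_0$.* Consider any continuous extension with $M\le\mu_3^c-\eta$ and $\beta\le1+\eta$. While it is admissible, Proposition 5 applies.

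For $\beta\le1-\eta$, property (b) shows that $Dz_0(0)<0$ in the first alternative of that proposition and $Dz_0(0)>0$ in the second. By continuity, the first alternative persists:

$$
d(z,A_\beta)<\theta\qquad\text{while }\beta\le1-\eta. \tag{4.7}
$$

For $\beta\ge1-\eta$, property (a) covers both alternatives. Thus (4.1) always holds with a margin. The set $\{n:nh\ge X\}$ only shrinks as $F$ grows, so admissibility is never lost.

By (4.7) and Lemma 6, the branch continues uniquely through $\mathcal I$. This proves (i). Under the hypothesis of (iv), Proposition 5 gives $\beta<1+\theta<1+\eta$ on every extension. This proves (iv). ∎

## 5. Linear stability analysis

For $F\in\mathcal I$ and $h\le h_0$, equations (3.4), (3.8) and (4.7) give

$$
4k_n(t)=\mu(nh)\,w(t)+o(1) \tag{5.1}
$$

uniformly in $n$ and $t$. In this section, $o(1)$ denotes a quantity that is uniformly small when $\theta$ and $h_0$ are small. For $h\ge h_0$ we have $k_n=O(\varepsilon^2)$.

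### 5.1. Stability below the resonance

We prove Theorem 2(ii) by a homotopy argument in the spirit of Krein's theory of strong stability [12]. Let $M\le\mu_*-\eta$. Each symmetry class splits into a subspace on which $Q$ is positive definite and one on which it is negative definite:

| Class | Positive subspace | Components of the negative subspace |
|---|---|---|
| even, $\pi$-antiperiodic | $v\cos t$ | $\mathcal E(\mu_3^c)$ |
| odd, $\pi$-antiperiodic | $v\sin t$ | $\mathcal E(\mu_3^s)$ |
| even, $\pi$-periodic | $v$ independent of $t$ | $\mathcal E(\mu_2^c)$ |
| odd, $\pi$-periodic | $\{0\}$ | $\mathcal E(\mu_2^s)$ |

Positivity follows from (4.5) and from $\cos(Fz_n)\ge\frac12$. Negativity follows from Lemma 3, because all four eigenvalues in the table are at least $\mu_*$. In the third row, the subspaces are complementary because the eigenfunction for $\mu_0^c$ is positive.

Choose $\nu\in(1,2)$ close to $1$. By (3.9), the constant operator $\omega^2\nu^2I$ gives a form with the same signs on the same subspaces. So does

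$$
P_s=(1-s)P+s\omega^2\nu^2I,\qquad0\le s\le1 .
$$

By the identity in (4.6), the equation $\omega^2\ddot v+P_sv=0$ has no nonzero $\pi$-periodic or $\pi$-antiperiodic solution.

Let $T_s$ be its time-$\pi$ map on $\ell^2\times\ell^2$. The operator $P_s$ is a compact perturbation of $\omega^2\nu_s^2I$ for some $\nu_s\in(1,2)$. By Duhamel's formula, $T_s$ is a compact perturbation of an operator with spectrum $\{e^{\pm i\pi\nu_s}\}$. The Fredholm alternative shows that $T_s\pm I$ are invertible.

Define

$$
H_s=\Sigma\,(T_s-T_s^{-1}),\qquad\Sigma=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
$$

The symplectic identity $T_s^*\Sigma T_s=\Sigma$ implies $H_s^*=H_s$ and $T_s^*H_sT_s=H_s$. The family $H_s$ is norm-continuous and invertible. At $s=1$,

$$
H_1=-2\sin(\pi\nu)\operatorname{diag}(\nu I,\nu^{-1}I)>0 .
$$

Hence $H_0$ is positive and invertible. It defines an equivalent norm that $T_0$ preserves, so all solutions of the linearized equation are bounded. ∎

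### 5.2. Instability above the resonance

We prove Theorem 2(iii). Let $\mu_*+\eta\le M\le\mu_3^c-\eta$, so that $h<h_0$. Define the time-independent, finite-rank, self-adjoint operator $S$ by

$$
Sv\cdot v=\frac14\sum_{n\ge0}\mu(nh)(\nabla v_n)^2,\qquad0\le S\le M .
$$

By (5.1),

$$
P(t)=I+w(t)S+o(1)\quad\text{in operator norm.} \tag{5.2}
$$

The leading part separates into Hill equations (2.1), with $\mu$ running over the eigenvalues of $S$. This alone does not prove instability, because the number of modes grows as $h\to0$ and the Floquet problem is not self-adjoint. We instead compare the indices of $Q$ on even and odd functions, adapting the idea behind the criteria of Jones and Grillakis [13,14].

*Step 1: a mode in the gap.* By Lemma 4, we can fix $s_1,s_2$, depending only on $p$ and $\eta$, with

$$
\mu_*<s_1<s_2<\min\{\mu_2^c,\ \mu_*+\eta\}.
$$

Let $\bar s=(s_1+s_2)/2$. The continuous function $\mu(x)$ takes the values $M$ and $0$, so $\mu(\bar x)=\bar s$ for some $\bar x$.

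Put $v_n=(-1)^n$ on the first $\lfloor h^{-1/2}\rfloor$ sites to the right of $\bar x/h$, and $v_n=0$ elsewhere. Inside this block, $(Sv)_n=(\bar s+o(1))v_n$, by equicontinuity of the functions $\mu$. The error at the four sites adjoining its ends is bounded. Thus $\|(S-\bar s)v\|=o(1)\|v\|$, and $S$ has an eigenvalue in $(s_1,s_2)$.

Let $d_1$ be the number of eigenvalues of $S$ greater than $s_1$, and $d_2$ the number that are at least $s_2$, counted with multiplicity. Then $d_1>d_2$.

*Step 2: two definite subspaces.* Let $\mathcal V_L$ consist of the functions supported on the first $L$ sites whose components are combinations of $\cos2jt$ and $\sin2jt$ with $0\le j\le L$. Take $L$ large, and expand in an orthonormal eigenbasis of $S$ on those sites. By (5.2), $Q(v)$ equals, up to $o(1)\|v\|_1^2$, a sum of scalar forms

$$
\langle(1+sw)v^2-\dot v^2\rangle,
$$

one for each eigenvalue $s$ of $S$.

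Since $s_1>\mu_2^s$, there is a fixed odd, $\pi$-periodic trigonometric polynomial $e$ with $\langle(1+s_1w)e^2-\dot e^2\rangle>0$. Multiply it by the eigenvectors with $s>s_1$. This gives an odd subspace of dimension $d_1$ on which $Q\ge c\|v\|_1^2$.

The even part of $\mathcal V_L$ has dimension $L(L+1)$. Require the components with $s<s_2$ to lie in $\mathcal E(\mu_2^c)$, and the others to lie in $\mathcal E(\mu_4^c)$. These are $L+d_2$ linear conditions. Since $s_2<\mu_2^c$ and $M<\mu_3^c<\mu_4^c$, inequality (3.9) applies to each component. We obtain an even subspace of dimension at least $L^2-d_2$ on which $Q\le-c\|v\|_1^2$.

Both constants depend only on $p$ and $\eta$.

*Step 3: a real exponent.* Split $v=v_e+v_o$ into even and odd parts, and define

$$
B_\lambda(v,\tilde v)=\bigl\langle[\omega^2(\partial_t+\lambda)^2v+Pv]\cdot(\tilde v_o-\tilde v_e)\bigr\rangle .
$$

Because $P$ is even, this bilinear form is symmetric, and

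$$
B_\lambda(v,v)=Q(v_o)-Q(v_e)+\omega^2\lambda^2\bigl(\|v_o\|^2-\|v_e\|^2\bigr)+4\omega^2\lambda\langle\dot v_e\cdot v_o\rangle .
$$

By Step 2, there is $\lambda_0=\lambda_0(p,\eta)>0$ such that $B_{\lambda_0}$ has at least

$$
d_1+L^2-d_2\ge L^2+1
$$

positive eigenvalues on $\mathcal V_L$.

Now fix $\lambda_1>\lambda_0$ with $\omega^2\lambda_1^2>\sup_t\|P(t)\|$. If the term containing $P$ is omitted, the eigenvalues of $B_{\lambda_1}$ at each site, relative to $\|\cdot\|$, are

$$
-\omega^2\lambda_1^2\qquad\text{and}\qquad\pm\omega^2(\lambda_1^2+4j^2),\quad1\le j\le L .
$$

Restoring $P$ changes none of their signs. So $B_{\lambda_1}$ has exactly $L^2$ positive eigenvalues.

It follows that $B_\lambda$ is degenerate for some $\lambda=\lambda^{(L)}\in[\lambda_0,\lambda_1]$. Let $\Pi_L$ be the orthogonal projection onto $\mathcal V_L$. A null vector $v^{(L)}$ with $\|v^{(L)}\|=1$ satisfies

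$$
\bigl[\omega^2(\partial_t+\lambda^{(L)})^2+1\bigr]v^{(L)}=-\Pi_L(P-I)v^{(L)}. \tag{5.3}
$$

*Step 4: removing the truncation.* For $\lambda\in[\lambda_0,\lambda_1]$ and $j\in\mathbb Z$,

$$
|\omega^2(2ij+\lambda)^2+1|\ge c(1+j^2).
$$

Hence $v^{(L)}$ is bounded in $H^2$, with values in $\ell^2$. The entries of the tridiagonal operator $P-I$ vanish at infinity, so $(P-I)v^{(L)}$ is precompact in $L^2$. By (5.3), so is $v^{(L)}$.

A subsequence therefore converges to some $v$ with $\|v\|=1$ and

$$
\omega^2(\partial_t+\lambda)^2v+Pv=0,\qquad\lambda\ge\lambda_0 .
$$

Then $e^{\lambda t}v(t)$ is the required solution in the rescaled time.

*Step 5: nonlinear instability.* We use the following result [15, Theorem 5.1.5]. Suppose that a continuous map on a Banach space has the form $x\mapsto Tx+O(\|x\|^{1+\alpha})$ near $0$, with $\alpha>0$ and $T$ a bounded linear operator of spectral radius greater than one. Then $0$ is an unstable fixed point.

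The function $\varphi'$ is locally Hölder continuous with exponent $\alpha=\min\{1,p-1\}$. By Gronwall's inequality, the period map of (1.1) on $\ell^2\times\ell^2$ has the stated form near the wave. Its linear part has the eigenvalue $e^{2\pi\lambda}>1$. This completes the proof of Theorem 2. ∎

## 6. Asymptotics of the critical amplitude

### 6.1. Proof of Theorem 1

Suppose first that $C\le(1-\vartheta)C_*$. By (2.5), for small $\eta$,

$$
\sup_FM\le\mu_*(1-\vartheta)^{2/(p+1)}\le\mu_*-\eta .
$$

Parts (i), (ii) and (iv) of Theorem 2 give

$$
4\varepsilon\sqrt{1-\eta}\le F_{\rm cr}\le4\varepsilon\sqrt{1+\eta}.
$$

Suppose next that $C\ge(1+\vartheta)C_*$. The equation $M=\mu_*$ has the unique solution

$$
\beta_*=\tfrac12\Bigl[1-\sqrt{1-(C_*/C)^{2/(p-1)}}\Bigr].
$$

This stays below $\frac12$ by a margin depending only on $p$ and $\vartheta$. Put $F_*=4\varepsilon\sqrt{\beta_*}$. For $\beta<\frac12$,

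$$
\frac{d\ln M}{d\ln F}=\frac{2(p-1)}{p+1}\,\frac{1-2\beta}{1-\beta}.
$$

Hence $M=\mu_*\pm\eta$ at amplitudes $F_*(1+O(\eta))$, uniformly in $C$. By Lemma 4, both amplitudes lie in $\mathcal I$ when $\eta$ is small. Parts (i)–(iii) of Theorem 2 place $F_{\rm cr}$ between them.

In both cases $\eta$ is arbitrary, which proves (2.4). ∎

### 6.2. Comparison with the DpS prediction

As $C$ crosses $C_*$, the leading-order critical amplitude drops from $4\varepsilon$ to $2\sqrt2\,\varepsilon$. The drop occurs because the largest strain on the branch is already reached at $\beta=\frac12$. For $C\gg C_*$,

$$
F_{\rm cr}\sim2\varepsilon\,(C_*/C)^{1/(p-1)}. \tag{6.1}
$$

The DpS value (1.2) thus overestimates the stable range by a factor that is unbounded in $C$.

The proof also shows why the DpS equation misses this effect. The unstable mode consists of even harmonics of the drive, which the envelope ansatz omits. Its growth rate stays bounded away from zero as $\varepsilon\to0$, whereas the envelope evolves over times of order $\varepsilon^{-2}$.

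For general $p$, Lemma 4 and the test function $\sin2t$ in (2.2) give

$$
3<\mu_*\le\frac{3(p+3)}{4m}.
$$

For $p=3$, we have $m=\frac34$, and (2.1) is Mathieu's equation. Then $\mu_*=4q$, where $q$ solves [16, Eq. 20.2.25]

$$
1+2q=b_2(q)=4-\frac{q^2}{12}+\frac{5q^4}{13824}-\cdots .
$$

This gives

$$
\mu_*\approx5.67,\qquad C_*\approx\frac{0.063}{(1-\omega^2)^2}.
$$

At $\omega=0.9$, the formula gives $C_*\approx1.7$. This value separates the couplings $C=0.1$ and $C=1$, where [5] found agreement with the DpS fold, from $C=5$, where the agreement failed.

That comparison is only indicative. At $C=5$, formula (2.4) gives $F_{\rm cr}\approx0.54$, while [5] shows bursts at $0.98$ and sustained transmission at $1.45$. The effective spacing at the predicted onset is $h\approx0.65$, which is not small, so Theorem 1 makes no quantitative claim there.

## 7. Conclusion

We have constructed the evanescent branch of the full lattice (1.1) and determined where it first ceases to be stable, for every $p>1$, at strong coupling and for $\omega$ near $1$. The explicit coupling $C_*$ separates the two mechanisms proposed in [5]. Below it, stability persists up to the end of the branch, to leading order. Above it, a parametric resonance destabilizes the wave first, at the amplitude given by (2.4).

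Three questions remain open. The first is how much energy the instability releases into the bulk. In [5] the threshold for sustained transmission levels off as $C$ grows, whereas (6.1) tends to zero, so loss of stability need not produce a large flux at once. The second is the continuation of the branch beyond $M=\mu_3^c$, where the third harmonic resonates with short waves. The third is the size of the corrections to (2.4), which are needed for a quantitative comparison at $\omega=0.9$.

## References

1. F. Geniet and J. Leon, Energy transmission in the forbidden band gap of a nonlinear chain, *Phys. Rev. Lett.* **89**, 134102 (2002).
2. P. Maniadis, G. Kopidakis and S. Aubry, Energy dissipation threshold and self-induced transparency in systems with discrete breathers, *Physica D* **216**, 121 (2006).
3. H. Susanto, Boundary driven waveguide arrays: supratransmission and saddle-node bifurcation, *SIAM J. Appl. Math.* **69**, 111 (2008).
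4. H. Susanto, N. Lazarides and I. Kourakis, Surge of power transmission in flat and nearly flat band lattices, arXiv:2311.18504 (2023).
5. D. Ahmad, T.-Y. Kim, A. Schiffer, J. Yang and H. Susanto, Supratransmission in lattices with purely nonlinear coupling, *Phys. Rev. E* **113**, 064205 (2026); arXiv:2606.19237.
6. G. James, Nonlinear waves in Newton's cradle and the discrete $p$-Schrödinger equation, *Math. Models Methods Appl. Sci.* **21**, 2335 (2011).
7. B. Bidégaray-Fesquet, E. Dumas and G. James, From Newton's cradle to the discrete $p$-Schrödinger equation, *SIAM J. Math. Anal.* **45**, 3404 (2013).
8. P. Rosenau and S. Schochet, Almost compact breathers in anharmonic lattices near the continuum limit, *Phys. Rev. Lett.* **94**, 045503 (2005).
9. A. V. Gorbach and S. Flach, Compactlike discrete breathers in systems with nonlinear and nonlocal dispersive terms, *Phys. Rev. E* **72**, 056607 (2005).
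10. H. A. Levine and H. F. Weinberger, Inequalities between Dirichlet and Neumann eigenvalues, *Arch. Ration. Mech. Anal.* **94**, 193 (1986).
11. H. Amann, Saddle points and multiple solutions of differential equations, *Math. Z.* **169**, 127 (1979).
12. V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, 1975).
13. C. K. R. T. Jones, Instability of standing waves for non-linear Schrödinger-type equations, *Ergodic Theory Dynam. Systems* **8\***, 119 (1988).
14. M. Grillakis, Linearized instability for nonlinear Schrödinger and Klein–Gordon equations, *Comm. Pure Appl. Math.* **41**, 747 (1988).
15. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981).
16. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1965).
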